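\documentclass[letterpaper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\dv}{div}

\title{A Lipschitz substitute for polar factorization, and optimal transportation with infinitely many marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a map which corrects an arbitrary random vector so that it has a prescribed law, leaves it unchanged if it already has that law, and is Lipschitz in the random vector and the law jointly, in every $L^p$ with $1<p<\infty$. The prescribed laws have positive H\"older densities on a convex body, and the map uses independent auxiliary noise. Brenier's polar factorization performs the same correction at least cost, but is not uniformly continuous. As a consequence, we determine up to a constant factor the value of the optimal transportation problem with infinitely many such marginals, for pairwise $p$-th power costs with an arbitrary interaction kernel and an arbitrary prescribed joint law on part of the index set. The constant does not depend on the index set, the kernel or the prescribed joint law. We also obtain trace and Kirszbraun theorems for random fields with given marginals. In dimension at least two, the range of $p$ is optimal.
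\end{abstract}

\section{Introduction}

This paper concerns the cost of prescribing infinitely many marginals of a stochastic process.

For two marginals and the quadratic cost, the optimal coupling is described by Brenier's theorem \cite{bren}. Gangbo and \'Swi\k{e}ch \cite{GS} extended this description to finitely many marginals. Pass \cite{P}, building on the work of Agueh and Carlier on barycenters \cite{ac}, extended it to a continuum: he found the process with $\law X_t=\mu_t$ which minimizes $E\int_0^1\int_0^1|X_s-X_t|^2dsdt$. His solution exploits the fact that all pairs of times interact equally, so that each $X_t$ need only be coupled to the average of the path.

Most problems with infinitely many marginals lack this feature. They are instances, or limits of instances, of the problem of minimizing
\begin{equation*}\tag{$MK_K$}
E\iint_{T\times T}|X_s-X_t|^p\,dK(s,t)
\end{equation*}
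subject to $\law X_t=\mu_t$ for all $t$. Here $K$ is a measure describing the interactions, and the joint law of the $X_t$ may also be prescribed on a subset $T_0$ of the index set $T$.

Several cases have been studied, each by its own method. For the kinetic energy on an interval, with $T_0$ empty, the value is given by the superposition principle \cite{ags}\cite{lis}. If all the $\mu_t$ are Lebesgue measure and the joint law of the endpoints is prescribed, we obtain Brenier's least action problem for incompressible fluids \cite{bren2}. Shnirelman \cite{sh} bounded the action on the cube by a power of the distance between the endpoints, and the optimal power was obtained only recently, by Schiffer and Zizza \cite{sz}\cite{sz2}. Fractional kernels were treated by Abedi \cite{ab}, assuming that the pairwise optimal couplings can be realized simultaneously. For the Dirichlet energy on a multi-dimensional index set, Lavenant \cite{lav}\cite{lav2} showed that the superposition principle fails. Couplings which are nearly optimal for all pairs at once were studied by Li and Anantharam \cite{la}. For $p=2$ and unrestricted marginals on $\R^3$, they are ruled out by the non-embeddability theorem of Andoni, Naor and Neiman \cite{ann}.

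There are two evident lower bounds for $(MK_K)$. We may couple each pair $(\mu_s,\mu_t)$ optimally and ignore consistency, or we may keep the data on $T_0$ and ignore the marginals. We will show that, for positive H\"older densities on a convex body, the larger of these two bounds is correct up to a constant factor, whatever $T$, $K$ and the data on $T_0$ may be (Theorem \ref{value}).

This follows from our main result, Theorem \ref{main}, which does not mention $T$ or $K$. It assigns to every random vector $Z$ and every admissible measure $\mu$ a random vector $R(Z,\mu)$ with law $\mu$, such that $R(Z,\mu)=Z$ whenever $\law Z=\mu$, and
\begin{equation}\label{lip}
\|R(Z,\mu)-R(Z',\mu')\|_p\le C\big(\|Z-Z'\|_p+W_p(\mu,\mu')\big),\qquad 1<p<\infty .
\end{equation}
Nothing is assumed about the laws of $Z$ and $Z'$. We may therefore solve a problem without its marginal constraints and then impose them one index at a time.

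For fixed $\mu$, the classical way to make such a correction is to take the measure preserving factor in the polar factorization of $Z$ \cite{bren}, that is, the nearest point in $L^2$ with law $\mu$. This is unstable. Let $\mu$ be uniform, and let $Z^{\pm}$ equal $\pm\epsilon x$ on a small ball centred at an interior origin and equal $x$ elsewhere. The two factors are the identity and the reflection of the ball, however small $\epsilon$ is. Theorem \ref{main} says that, once independent noise is allowed, the random vectors with law $\mu$ are nevertheless a Lipschitz retract of $L^p$.

To our knowledge, the closest earlier results are the following. The theorem of Schiffer and Zizza joins two measure preserving maps by a short path. Theorem \ref{main} extends Lipschitz or Sobolev data on parameter sets of any dimension, and allows the marginals to vary. On the other hand, they produce true flows, also for $p=1,\infty$, while we produce generalized ones. For constant $Z$, inequality (\ref{lip}) concerns the stability of a transport from a fixed source. Brenier maps from a convex body to arbitrary targets are H\"older stable with sharp exponent $1/3$ \cite{oai}, and Kim--Milman maps \cite{km} are nearly Lipschitz stable at regular targets \cite{cep}. The difficulty in Theorem \ref{main} is that the source varies and may be singular, while the correction must vanish identically when it is not needed.

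Our construction adds a Brownian motion to $Z$, extracts the noise which drives the time reversed process, and uses this noise to drive the reversed heat flow of $\mu$. Transport along reversed diffusions goes back to F\"ollmer \cite{fol}; see also \cite{km}\cite{ms}. The additional step here is to rotate the extracted noise into an independent one at those scales and places where the law of $Z$ is far from $\mu$. By L\'evy's theorem, this does not affect the law of the output. The rotation is governed by a maximal function, in the manner of a Calder\'on--Zygmund decomposition. The remaining singular integral is estimated with the forward and backward martingales of Lyons and Zheng \cite{lz}, in the spirit of the treatment of Riesz transforms by Gundy and Varopoulos \cite{gv}. The idea of smearing particles before correcting their density appears in \cite{sh}, and that of projecting an unconstrained extension appears in the work of Hardt and Lin \cite{hl}.

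Section 2 fixes our hypotheses. The map $R$ is constructed in section 3. Section 4 contains the applications, and ends with the limits of the theorem.

\section{Notation and assumptions}

Let $M\subseteq\R^n$ be compact and convex, with nonempty interior. We write $\|Z\|_p=(E|Z|^p)^{1/p}$, and $W_p(\mu,\mu')$ for the least value of $\|Z-Z'\|_p$ among pairs with laws $\mu$ and $\mu'$. Fix $0<\alpha<1$ and $\Lambda>1$. The prescribed marginals will satisfy the following condition.

\begin{assumption}
The probability measure $\mu$ on $M$ has a density $g$ with $g\ge1/\Lambda$ and $\|g\|_{C^\alpha(M)}\le\Lambda$.
\end{assumption}

We denote the set of these measures by $\mathcal P$. Unless otherwise stated, $1<p<\infty$, and $C$ denotes a constant depending only on $M$, $\alpha$, $\Lambda$ and $p$.

Most of the work takes place on the torus $\TT=\R^n/\mathbb Z^n$, where the class $\mathcal P(\TT)$ is defined by the same two bounds. Functions and measures on $\TT$ are regarded as periodic objects on $\R^n$, and $\bar x$ is the class of $x\in\R^n$ in $\TT$. Let $\gamma_s$ be the centred Gaussian density with covariance $sI$. In section 3, we write $\nu_s=\nu*\gamma_s$ for a periodic measure $\nu$, and likewise $g_s=g*\gamma_s$. Put $\ell(s)=s^{\alpha/2}e^{-s}$. For $g\in\mathcal P(\TT)$ and $v_s=\log g_s$, the usual heat kernel estimates give
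\begin{equation}\label{heat}
s^{k/2}\big(|\nabla^kg_s|+|\nabla^kv_s|\big)\le C\ell(s),\qquad k=1,2 .
\end{equation}
In particular, $\|\nabla v_s\|_\infty$ and $\|\nabla^2v_s\|_\infty$ are integrable over $(0,\infty)$.

Given a decreasing family of $\sigma$-fields $\mathcal F_s$, we call $\beta$ a \textit{backward Brownian motion} if, for every $S>0$, the process $\tau\mapsto\beta_{S-\tau}-\beta_S$, $0\le\tau<S$, is a Brownian motion for $(\mathcal F_{S-\tau})$. Stochastic integrals are backward It\^o integrals, that is, limits of Riemann sums with the integrand evaluated at right endpoints. The usual forward integral is marked $d^+$.

\section{A Lipschitz projection}

\subsection{Time reversal and a cancellation estimate}

Let $B$ be a standard Brownian motion independent of $Z$, and put
\begin{equation*}
Y_s=Z+B_s,\qquad \nu=\law\bar Z,\qquad u_s=\log\nu_s .
\end{equation*}
We use two standard facts about time reversal \cite{fol}\cite{hp}. The processes with increments
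\begin{equation}\label{rev}
d\beta_s=dB_s+\nabla u_s(Y_s)\,ds,\qquad d\hat\beta_s=dB_s-\frac{B_s}{s}\,ds
\end{equation}
are backward Brownian motions. For $\beta$, the $\sigma$-fields are $\mathcal F_s=\sigma(\bar Y_r:r\ge s)$. For $\hat\beta$, they are $\sigma(B_r:r\ge s)$, enlarged by any $\sigma$-field independent of $B$.

Let $H\in L^p$ be a random vector such that $(Z,H)$ is independent of $B$. Define a vector measure on $\TT$ by $J=E[H;\bar Z\in\cdot\,]$, and smooth functions
\begin{equation*}
m_s=\frac{J_s}{\nu_s},\qquad (A_s)_{ij}=\partial_im_s^j,\qquad h_s=-\frac{\dv J_s}{\nu_s}.
\end{equation*}
Then $m_s(Y_s)=E[H|\mathcal F_s]$, and $h_s$ is the derivative of $u_s$ when $Z$ is moved in the direction $H$. The next lemma requires no regularity of $\nu$.

\begin{lemma}\label{cancel}
Let $0<s<S<\infty$. Let $a_r(y)$ be continuous on $[s,S]\times\TT$ and uniformly Lipschitz in $y$, with $|a|\le1$. Then
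\begin{equation*}
\Big\|\int_s^S\big[a_r\nabla h_r+a_r\nabla^2u_r\,m_r-A_r\nabla a_r\big](Y_r)\,dr\Big\|_p\le C_{n,p}\|H\|_p .
\end{equation*}
\end{lemma}

\begin{proof}
We take divergences of matrices row by row. Differentiating $h=-\dv m-m\cdot\nabla u$ gives
\begin{equation*}
\nabla h=-\dv A-A\nabla u-\nabla^2u\,m .
\end{equation*}
The integrand in the statement is therefore $-(\dv\Psi+\Psi\nabla u)$, where $\Psi=aA$.

For a smooth matrix field $\Psi$, the backward and forward integrals of $\Psi_r(Y_r)$ against $B$ differ by the covariation $\int\dv\Psi_r(Y_r)dr$. By (\ref{rev}),
\begin{equation*}
\int_s^S(\dv\Psi_r+\Psi_r\nabla u_r)(Y_r)\,dr=\int_s^S\Psi_r(Y_r)\,d\beta_r-\int_s^S\Psi_r(Y_r)\,d^+B_r .
\end{equation*}
This extends to $\Psi=aA$ by mollification, since $Y_r$ has a density. By the Burkholder--Davis--Gundy inequality, applied in each direction of time, the right hand side has $L^p$ norm at most
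\begin{equation*}
C_{n,p}\Big\|\Big(\int_s^S|A_r(Y_r)|^2dr\Big)^{1/2}\Big\|_p .
\end{equation*}
The integral here is the quadratic variation of the backward martingale $m_r(Y_r)=E[H|\mathcal F_r]$. The reverse Burkholder--Davis--Gundy inequality and Doob's inequality bound the last display by $C_{n,p}\|H\|_p$.
\end{proof}

\subsection{Construction on the torus}

Let $Z$ be a bounded random vector in $\R^n$, defined on a probability space $\Omega$, and let $g\in\mathcal P(\TT)$. We work on $\Omega\times\Omega'$, where $\Omega'$ carries independent Brownian motions $B$ and $B'$. The increments of $B'$ after time $s$ are added to both families of $\sigma$-fields in (\ref{rev}).

To compare $\nu$ with $g$, we use the weights
\begin{equation*}
w_r(x)=r^{-n/2}\big(1+|x|/\sqrt r\big)^{-n-1}.
\end{equation*}
They satisfy
\begin{equation}\label{harnack}
w_r(x+y)\le\big(1+|y|/\sqrt r\big)^{n+1}w_r(x),\qquad \sqrt r\,|\nabla w_r|\le(n+1)w_r,
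\end{equation}
and consequently
\begin{equation}\label{conv}
w_r\le C\,w_r*\gamma_{r/2},\qquad \sqrt r\;w_r*|\nabla\gamma_{r/2}|\le Cw_r .
\end{equation}
Choose $C_0=C_0(n)$ so that $r^{k/2}|\nabla^k\gamma_{r/2}|\le C_0w_r$ for $k=0,1,2$. Define
\begin{equation*}
\delta_r=w_r*|\nu_{r/2}-g_{r/2}|,\qquad \rho_s(y)=2C_0\Lambda\,\sup_{r\ge s}\sqrt{r/s}\;\delta_r(y).
\end{equation*}
Thus $\rho_s(y)$ is small when $\nu$ is close to $g$ near $y$ at all scales from $\sqrt s$ upwards. Since $\delta_r\le Ce^{-r}$ for $r\ge1$, the function $\rho$ is continuous on $(0,\infty)\times\TT$, and $\rho_s\le Ce^{-s}$ for $s\ge1$. By (\ref{harnack}),
\begin{equation}\label{gradrho}
|\nabla\rho_s|\le(n+1)\rho_s/\sqrt s .
\end{equation}

\begin{lemma}\label{good}
If $\rho_s(y)\le1$, then at the point $y$,
\begin{equation*}
\nu_s\ge\frac1{2\Lambda},\qquad s^{k/2}|\nabla^ku_s|\le C(\ell(s)+\rho_s)\quad(k=1,2),\qquad w_r*\nu\le C\quad(r\ge s).
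\end{equation*}
\end{lemma}

\begin{proof}
As $\nu_s-g_s=\gamma_{s/2}*(\nu_{s/2}-g_{s/2})$, we have
\begin{equation*}
s^{k/2}|\nabla^k(\nu_s-g_s)|\le C_0\delta_s\le\frac{\rho_s}{2\Lambda},\qquad k=0,1,2 .
\end{equation*}
With $g_s\ge1/\Lambda$ and (\ref{heat}), this gives the first two claims. For the third, (\ref{conv}) gives $w_r*\nu\le C(\delta_r+w_r*g_{r/2})\le C$.
\end{proof}

Fix a smooth function $\theta$ which equals $0$ on $[0,\frac14]$ and $\frac\pi2$ on $[\frac34,\infty)$, and set
\begin{equation*}
a_s=\cos\theta(\rho_s),\qquad b_s=\sin\theta(\rho_s).
\end{equation*}

\begin{definition}\label{construct}
For $s\ge0$, let $\Gamma_s=Y_s+N_s-I_s$, where
\begin{equation*}
N_s=\int_s^\infty(1-a_r(Y_r))\,dB_r-\int_s^\infty b_r(Y_r)\,dB'_r,\qquad I_s=\int_s^\infty(a_r\nabla u_r)(Y_r)\,dr .
\end{equation*}
Let $X$ be the continuous solution of
\begin{equation}\label{ode}
X_s=\Gamma_s+\int_s^\infty\nabla v_r(X_r)\,dr,
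\end{equation}
and set $R_{\TT}(Z,g)=X_0$.
\end{definition}

These objects are well defined. The integrands in $N_s$ are bounded and vanish for large $r$. Substituting $dB_r=d\hat\beta_r+B_r\,dr/r$ shows that $N_s$ converges as $s\to0$. By Lemma \ref{good}, $|a_r\nabla u_r|$ is at most $C/\sqrt r$ and decays exponentially. Finally, (\ref{ode}) has a unique solution for each path of $\Gamma$, by (\ref{heat}) and Picard iteration.

\begin{proposition}\label{exact}
The process $(\bar X_s)_{s\ge0}$ has the law of a Brownian motion on $\TT$ with initial density $g$. If $\nu=g\,dx$, then $X_0=Z$ almost surely.
\end{proposition}

\begin{proof}
If $\nu=g\,dx$, then $\rho=0$, $a=1$, $b=0$ and $u=v$. Hence $X=Y$ solves (\ref{ode}).

In general, $\bar X_s$ is $\mathcal F_s$-measurable, and by (\ref{rev}),
\begin{equation}\label{sde}
dX_s=d\zeta_s-\nabla v_s(X_s)\,ds,\qquad d\zeta_s=a_s(Y_s)\,d\beta_s+b_s(Y_s)\,dB'_s .
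\end{equation}
Since $a^2+b^2=1$, L\'evy's theorem shows that $\zeta$ is a backward Brownian motion for $\mathcal F_s$. So (\ref{sde}) is the backward equation satisfied by Brownian motion with initial density $g$. By uniqueness, its solution on $[0,S]$ has that law if it is started at time $S$ from a point with density $g_S$, independent of the increments of $\zeta$ on $[0,S]$.

As $S\to\infty$, we have $X_S-Y_S\to0$ uniformly, so both $\law\bar X_S$ and $g_S$ converge to the uniform measure. We may thus couple the starting point with $\bar X_S$ so that their expected distance tends to zero. By Gronwall's inequality and (\ref{heat}), the distance between the two solutions on $[0,S]$ is at most $C$ times their distance at time $S$. Letting $S\to\infty$ completes the proof.
\end{proof}

\subsection{The Lipschitz estimate}

\begin{proposition}\label{torus}
Let $Z,Z'$ be bounded random vectors on $\Omega$. Let $g,g'\in\mathcal P(\TT)$, and suppose $g'-g=-\dv F$ with $F\in L^p(\TT;\R^n)$. Then
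\begin{equation*}
\|R_{\TT}(Z,g)-R_{\TT}(Z',g')\|_p\le C\eta,\qquad\text{where }\eta=\|Z-Z'\|_p+\|F\|_{L^p(\TT)} .
\end{equation*}
\end{proposition}

We prepare the proof with two lemmas. Put $H=Z'-Z$. Apply the construction, with the same $B$ and $B'$, to
\begin{equation*}
Z^\lambda=Z+\lambda H,\qquad g^\lambda=g+\lambda(g'-g),\qquad 0\le\lambda\le1 .
\end{equation*}
Note that $g^\lambda\in\mathcal P(\TT)$. We usually omit the superscript $\lambda$. With $J,m,A,h$ defined from $(Z^\lambda,H)$ as in subsection 3.1, we have $\partial_\lambda\nu_s=-\dv J_s$ and $\partial_\lambda u_s=h_s$.

All the error terms will be controlled by three random variables. Define measures on $\TT$ by $\sigma=\nu+dx$ and $\kappa=E[|H|;\bar Z^\lambda\in\cdot\,]+|F|dx$, and set
\begin{equation*}
U=|H|+\sup_{r>0}\frac{w_r*\kappa}{w_r*\sigma}(Z^\lambda),\qquad
k_s=\min\Big(\rho_s(Z^\lambda),\frac1{\rho_s(Z^\lambda)}\Big),\qquad
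G_s=\Big(1+\frac{|B_s|}{\sqrt s}\Big)^{n+1}.
\end{equation*}

\begin{lemma}\label{sum}
For $q=1,2$,
\begin{equation*}
\Big\|\,U\Big(\int_0^\infty\big[G_s^4\,(k_s+\ell(s))\big]^q\,\frac{ds}s\Big)^{1/q}\Big\|_p\le C\eta .
\end{equation*}
\end{lemma}

\begin{proof}
The density $f=d\kappa/d\sigma$ satisfies $\|f\|_{L^p(\sigma)}\le\eta$. As $w_r$ is radially decreasing, the supremum in $U$ is at most the centred maximal function of $f$ with respect to $\sigma$. For any Radon measure on $\R^n$, the centred maximal operator is bounded on $L^p$, with a constant depending only on $n$ and $p$ \cite[Theorem 2.19]{mat}. The periodic version follows by bounding the radii and restricting to large cubes. Since $\nu\le\sigma$, we obtain $\|U\|_p\le C\eta$.

The function $s\mapsto\sqrt s\,\rho_s(Z^\lambda)$ is continuous and nonincreasing. Unless it vanishes identically, there is an $s_*$ with $\rho_{s_*}(Z^\lambda)=1$, and then $k_s\le\min(\sqrt{s_*/s},\sqrt{s/s_*})$. In either case,
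\begin{equation*}
\int_0^\infty k_s^q\,\frac{ds}s\le4 .
\end{equation*}
Now $U$ and $k_s$ are functions on $\Omega$, while $G_s$ is a function on $\Omega'$ whose moments are finite and independent of $s$. Fix a point of $\Omega$ and apply Minkowski's inequality in $L^{\max(p,2)/q}(\Omega')$. This shows that the factor multiplying $U$ has $L^p(\Omega')$ norm at most $C$. Integrating over $\Omega$ gives the result.
\end{proof}

We write $\dot a_s$ and $\dot b_s$ for the derivatives in $\lambda$ of $a^\lambda_s(Y^\lambda_s)$ and $b^\lambda_s(Y^\lambda_s)$. For fixed $s>0$, these functions are Lipschitz in $\lambda$.

\begin{lemma}\label{point}
On the event $\rho_s(Y_s)<1$, with all functions evaluated at $Y_s$,
\begin{equation*}
\rho_s+\sqrt s\,|\nabla a_s|\le CG_sk_s,\qquad |m_s|+\sqrt s\,|A_s|\le CG_s^2U .
\end{equation*}
For almost every $\lambda$, the derivatives $\dot a_s$ and $\dot b_s$ vanish off this event and satisfy
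\begin{equation*}
\sqrt s\,(|\dot a_s|+|\dot b_s|)\le CG_s^3k_sU .
\end{equation*}
\end{lemma}

\begin{proof}
For $r\ge s$, (\ref{harnack}) shows that the convolution of $w_r$ with any positive measure changes by a factor of at most $G_s$ between the points $Z^\lambda$ and $Y_s$. The same is then true of $\rho_s$, and of $\min(\rho_s,1/\rho_s)$. So $\rho_s(Y_s)\le G_sk_s$ on our event, and (\ref{gradrho}) gives the bound on $\nabla a_s$.

Moving from $Y_s$ to $Z^\lambda$ and back, and using Lemma \ref{good}, we also get
\begin{equation}\label{kappa}
w_r*\kappa(Y_s)\le G_s^2\,U\;w_r*\sigma(Y_s)\le CG_s^2U,\qquad r\ge s .
\end{equation}
We have $|J_s|+\sqrt s|\nabla J_s|\le Cw_s*\kappa$. By Lemma \ref{good}, $\nu_s\ge1/(2\Lambda)$ and $\sqrt s|\nabla u_s|\le C$ at $Y_s$. The bounds on $m_s=J_s/\nu_s$ and $A_s$ follow.

Finally, $\partial_\lambda(\nu_{r/2}-g_{r/2})=-\dv\big((J-F\,dx)*\gamma_{r/2}\big)$. By (\ref{harnack}), (\ref{conv}) and (\ref{kappa}), for $r\ge s$,
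\begin{equation*}
\Big|\frac d{d\lambda}\sqrt r\,\delta_r(Y_s)\Big|\le(n+1)\delta_r(Y_s)|H|+Cw_r*\kappa(Y_s)\le CG_s^2U
\end{equation*}
almost everywhere on the open set of $\lambda$ where $\rho_s(Y_s)<1$. The bound does not depend on $r$. Integrating it over intervals of $\lambda$ and taking the supremum over $r$ shows that
\begin{equation*}
\sqrt s\,\Big|\frac d{d\lambda}\rho_s(Y_s)\Big|\le CG_s^2U
\end{equation*}
almost everywhere on that set. The derivatives $\dot a_s,\dot b_s$ vanish unless $\frac14\le\rho_s(Y_s)\le\frac34$, and in that case $1\le4G_sk_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torus}]
Fix $\lambda<\lambda'=\lambda+\epsilon$. We first show that
\begin{equation}\label{driver}
\|\Gamma_s^{\lambda'}-\Gamma_s^\lambda\|_p\le C\eta\epsilon\qquad\text{for all }s\ge0 .
\end{equation}
By Fatou's lemma, we may assume $s>0$. The term $Y_s$ contributes $\epsilon\|H\|_p$.

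\textit{The term $N_s$.} Write $dB_r=d\hat\beta_r+B_r\,dr/r$. The processes $\hat\beta$ and $B'$ are backward Brownian motions for $\sigma$-fields which contain the $\sigma$-field of $\Omega$ and do not depend on $\lambda$. By the Burkholder--Davis--Gundy and Minkowski inequalities, $\|N_s^{\lambda'}-N_s^\lambda\|_p$ is at most the integral over $[\lambda,\lambda']$ of
\begin{equation*}
C\Big\|\Big(\int_s^\infty(\dot a_r^2+\dot b_r^2)\,dr\Big)^{1/2}\Big\|_p+\Big\|\int_s^\infty|\dot a_r|\frac{|B_r|}r\,dr\Big\|_p .
\end{equation*}
Since $|B_r|\le\sqrt r\,G_r$, Lemmas \ref{point} and \ref{sum} bound both terms by $C\eta$.

\textit{The term $I_s$.} The derivative of $(a_r\nabla u_r)(Y_r)$ in $\lambda$ is $\dot a\nabla u+a\nabla^2u\,H+a\nabla h$. We write it as
\begin{equation*}
\big[\dot a\nabla u+a\nabla^2u\,(H-m)+A\nabla a\big]+\big[a\nabla h+a\nabla^2u\,m-A\nabla a\big].
\end{equation*}
The first bracket vanishes unless $\rho_r(Y_r)<1$. By Lemmas \ref{good} and \ref{point}, it is at most $CG_r^4(k_r+\ell(r))U/r$, so its integral has $L^p$ norm at most $C\eta$, by Lemma \ref{sum}. The integral of the second bracket over any $[s,S]$ has $L^p$ norm at most $C\eta$, by Lemma \ref{cancel}. Integrating in $\lambda$ and letting $S\to\infty$ proves (\ref{driver}).

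\textit{The change of drift.} We have $\partial_\lambda^2v_r=-(g'_r-g_r)^2/(g^\lambda_r)^2$. By (\ref{heat}) and Taylor's formula,
\begin{equation*}
\big|\nabla v_r^{\lambda'}-\nabla v_r^\lambda-\epsilon\nabla\partial_\lambda v_r^\lambda\big|\le C\epsilon^2\ell(r)/\sqrt r .
\end{equation*}
By Proposition \ref{exact}, $\bar X^\lambda$ has the law of a Brownian motion with initial density $g^\lambda$. We can therefore apply Lemma \ref{cancel} to this process, with $a=1$ and with $\tilde H=(F/g^\lambda)(X_0^\lambda)$ in place of $H$. The corresponding function $h_r$ is $\partial_\lambda v^\lambda_r$, and the corresponding $m_r(X^\lambda_r)$ has $L^p$ norm at most $\|\tilde H\|_p\le C\eta$. As $\|\nabla^2v_r\|_\infty$ is integrable, we conclude that
\begin{equation*}
\Big\|\int_s^\infty(\nabla v_r^{\lambda'}-\nabla v_r^\lambda)(X_r^\lambda)\,dr\Big\|_p\le C\eta\epsilon+C\epsilon^2 .
\end{equation*}

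Together with (\ref{ode}) and (\ref{driver}), this shows that the bounded function $e(s)=\|X_s^{\lambda'}-X_s^\lambda\|_p$ satisfies
\begin{equation*}
e(s)\le C\eta\epsilon+C\epsilon^2+\int_s^\infty\|\nabla^2v_r^{\lambda'}\|_\infty\,e(r)\,dr .
\end{equation*}
Gronwall's inequality gives $e(0)\le C\eta\epsilon+C\epsilon^2$. Summing over a partition of $[0,1]$ and letting its mesh tend to zero proves the proposition.
\end{proof}

\subsection{The projection on a convex body}

\begin{theorem}\label{main}
There is a probability space $\Omega'$ with the following property. To every random vector $Z$ in $\R^n$, defined on any probability space $\Omega$, and every $\mu\in\mathcal P$, we can assign a random vector $R(Z,\mu)$ on $\Omega\times\Omega'$ so that:
\begin{enumerate}
\item $\law R(Z,\mu)=\mu$.
\item If $\law Z=\mu$, then $R(Z,\mu)=Z$ almost surely.
\item For every $1<p<\infty$, all $Z,Z'$ on $\Omega$ and all $\mu,\mu'\in\mathcal P$,
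\begin{equation*}
\|R(Z,\mu)-R(Z',\mu')\|_p\le C\big(\|Z-Z'\|_p+W_p(\mu,\mu')\big).
\end{equation*}
\item The joint law of $(Z,R(Z,\mu))$ depends only on $\law Z$ and $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Any two convex bodies in $\R^n$ are related by a bi-Lipschitz map with constant Jacobian; see \cite{fp}. We recall the reason for $n\ge2$. If $r_M$ is the radial function of $M$ about an interior point, Moser's flow \cite{mos} gives a bi-Lipschitz map $\psi$ of the sphere which pushes the uniform measure to the measure with density proportional to $r_M^n$. The map $t\omega\mapsto t\,r_M(\psi(\omega))\psi(\omega)$ then takes the unit ball to $M$, with constant Jacobian.

Such a map changes $\Lambda$ and all distances by bounded factors. Also, the nearest point projection onto $M$ is $1$-Lipschitz. We may therefore assume that $M=[0,\frac12]^n$ and that $Z$ takes its values in $M$.

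Let $f:\R^n\to M$ be the $1$-Lipschitz periodic map $f(x)_i=\mathrm{dist}(x_i,\mathbb Z)$. If $\mu$ has density $g$, then $\tilde g=2^{-n}g\circ f$ belongs to $\mathcal P(\TT)$, after enlarging $\Lambda$. Let $D$ be a diagonal matrix of independent uniform signs, independent of everything else, and define
\begin{equation*}
R(Z,\mu)=f\big(R_{\TT}(DZ,\tilde g)\big).
\end{equation*}
The space $\Omega'$ now carries $D$, $B$ and $B'$. We have $f(DZ)=Z$, and $\overline{DZ}$ has density $\tilde g$ when $\law Z=\mu$. So properties 1 and 2 follow from Proposition \ref{exact}. Property 4 is clear from Definition \ref{construct}.

For property 3, we use the pointwise inequality
\begin{equation}\label{haj}
|\phi(x)-\phi(y)|\le C|x-y|\big(\mathcal M|\nabla\phi|(x)+\mathcal M|\nabla\phi|(y)\big),
\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator \cite{haj}. Let $(\xi,\xi')$ be optimal for $W_p(\mu,\mu')$, and apply (\ref{haj}) at the points $D\xi$ and $D\xi'$, whose densities are bounded. For smooth periodic $\phi$, this gives
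\begin{equation*}
\Big|\int_{\TT}\phi\,(\tilde g'-\tilde g)\,dx\Big|\le CW_p(\mu,\mu')\,\|\nabla\phi\|_{L^{p'}(\TT)},\qquad p'=\frac p{p-1}.
\end{equation*}
By the Hahn--Banach theorem, $\tilde g'-\tilde g=-\dv F$ with $\|F\|_{L^p(\TT)}\le CW_p(\mu,\mu')$. Now apply Proposition \ref{torus}.
\end{proof}

For two marginals, the theorem says that Lipschitz stability of transport plans can be obtained at the price of a constant factor in the cost, even when one marginal is arbitrary.

\begin{corollary}
For every probability measure $\nu$ on $\R^n$ and every $\mu\in\mathcal P$, there is a coupling $\pi_{\nu,\mu}$ of $\nu$ and $\mu$ such that, for all $1<p<\infty$,
\begin{equation*}
\int|x-y|^pd\pi_{\nu,\mu}\le CW_p^p(\nu,\mu),\qquad W_p(\pi_{\nu,\mu},\pi_{\nu',\mu'})\le C\big(W_p(\nu,\nu')+W_p(\mu,\mu')\big).
\end{equation*}
\end{corollary}

\begin{proof}
Let $\pi_{\nu,\mu}=\law(Z,R(Z,\mu))$, where $\law Z=\nu$. This is well defined by property 4. The second inequality follows by coupling $Z$ and $Z'$ optimally. For the first, couple $Z$ optimally to a vector $Z'$ with law $\mu$, and write $Z-R(Z,\mu)=(Z-Z')+(R(Z',\mu)-R(Z,\mu))$.
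\end{proof}

\section{Infinitely many marginals}

\subsection{The value for an arbitrary kernel}

Let $T$ be a standard Borel space, $K$ a $\sigma$-finite measure on $T\times T$, and $t\mapsto\mu_t$ a Borel map into $\mathcal P$. Let $T_0\subseteq T$, and let $(\xi_t)_{t\in T_0}$ be a process with $\law\xi_t=\mu_t$. We say that a jointly measurable process $(X_t)_{t\in T}$ \textit{extends} $\xi$ if its restriction to $T_0$ has the same finite dimensional distributions as $\xi$.

Let $V$ be the infimum of $(MK_K)$ over the extensions with $\law X_t=\mu_t$ for all $t$. Let $V_{\rm free}$ be the infimum of the same cost over all extensions, and put
\begin{equation*}
V_{\rm pair}=\iint W_p^p(\mu_s,\mu_t)\,dK(s,t).
\end{equation*}

\begin{theorem}\label{value}
With $C$ depending only on $M$, $\alpha$, $\Lambda$ and $p$,
\begin{equation*}
\max(V_{\rm free},V_{\rm pair})\le V\le C\,(V_{\rm free}+V_{\rm pair}).
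\end{equation*}
\end{theorem}

\begin{proof}
The first inequality is immediate. For the second, let $Z$ extend $\xi$. Projecting onto $M$, we may assume that $Z$ is bounded. Set $X_t=R(Z_t,\mu_t)$. The map $t\mapsto Z_t\in L^p$ is Borel, with separable range. By continuity of $R$, so is $t\mapsto X_t$, and hence $X$ has a jointly measurable version. By Theorem \ref{main}, it has marginals $\mu_t$, agrees with $Z$ on $T_0$, and satisfies
\begin{equation*}
E|X_s-X_t|^p\le C\big(E|Z_s-Z_t|^p+W_p^p(\mu_s,\mu_t)\big).
\end{equation*}
Integrate against $K$ and take the infimum over $Z$.
\end{proof}

The correction does not depend on $K$ or $p$, and controls every pair $(s,t)$ separately. In particular, it gives a Kirszbraun theorem with prescribed marginals.

\begin{corollary}
Let $T$ be a subset of a Hilbert space. Suppose that $t\mapsto\mu_t\in\mathcal P$ is $L$-Lipschitz on $T$ for $W_2$, and that $t\mapsto\xi_t$ is $L$-Lipschitz from $T_0$ to $L^2(\Omega;\R^n)$, with $\law\xi_t=\mu_t$. Then $\xi$ has a $CL$-Lipschitz extension $X:T\to L^2(\Omega\times\Omega';\R^n)$ with $\law X_t=\mu_t$ for every $t$.
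\end{corollary}

\begin{proof}
Kirszbraun's theorem gives an $L$-Lipschitz extension $Z:T\to L^2(\Omega;\R^n)$. Take $X_t=R(Z_t,\mu_t)$.
\end{proof}

\subsection{The Dirichlet energy}

We turn to the local cost studied in \cite{lav2}, and add boundary data. Let $T$ be the closure of a bounded smooth domain in $\R^d$, and let $t\mapsto\mu_t\in\mathcal P$ be continuous. Following \cite{haj}, we define its energy $\mathcal E(\mu)$ as the infimum of $\int_T\varphi^pdt$ over the functions $\varphi\ge0$ with
\begin{equation*}
W_p(\mu_s,\mu_t)\le|s-t|\big(\varphi(s)+\varphi(t)\big)
\end{equation*}
for all $s,t$ outside a null set. Let $\xi$ be a random element of $L^p(\partial T;\R^n)$, with $\law\xi_t=\mu_t$ for almost every $t\in\partial T$. We write $[\xi]$ for its Gagliardo seminorm in $W^{1-1/p,p}(\partial T)$. For $T=[0,1]$, this means $|\xi_1-\xi_0|$.

\begin{theorem}\label{dirichlet}
Let $V_{\rm Dir}$ be the infimum of $E\int_T|\nabla X_t|^pdt$ over the random fields $X\in W^{1,p}(T;\R^n)$ with $\law X_t=\mu_t$ for almost every $t$, whose trace has the law of $\xi$. Then, with $C$ depending also on $T$,
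\begin{equation*}
C^{-1}\big(\mathcal E(\mu)+E[\xi]^p\big)\le V_{\rm Dir}\le C\big(\mathcal E(\mu)+E[\xi]^p\big).
\end{equation*}
\end{theorem}

\begin{proof}
For a bounded measurable field $X$, the energy $E\int_T|\nabla X|^p$ is comparable to the least value of $\int_T\varphi^p$ among the functions with
\begin{equation*}
\|X_s-X_t\|_p\le|s-t|\big(\varphi(s)+\varphi(t)\big)
\end{equation*}
outside a null set. Indeed, applying (\ref{haj}) on $T$ to each sample field produces $\varphi(t)=C\|\mathcal M|\nabla X|(t)\|_p$. Conversely, such a $\varphi$ bounds the difference quotients of $X$ in $L^p$ of the product space, and so gives a weak gradient there.

The lower bound follows from this and the trace theorem. For the upper bound, we may assume that the right hand side is finite. Gagliardo's linear extension operator, followed by projection onto $M$, gives a field $Z$ with trace $\xi$ and $E\int|\nabla Z|^p\le CE[\xi]^p$. Let $X$ be a measurable version of $R(Z_t,\mu_t)$. By Theorem \ref{main} and the comparison above, it has the required marginals and energy.

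It remains to identify the trace. For $t\in\partial T$, let $t_\epsilon$ be the point at distance $\epsilon$ along the inner normal. By properties 2 and 3,
\begin{equation*}
\|X_{t_\epsilon}-\xi_t\|_p\le C\big(\|Z_{t_\epsilon}-\xi_t\|_p+W_p(\mu_{t_\epsilon},\mu_t)\big).
\end{equation*}
The right hand side tends to zero in $L^p(\partial T)$ as $\epsilon\to0$ outside a null set. So the trace of $X$ is $\xi$.
\end{proof}

For $T=[0,1]$ and $\mu_t$ uniform, this is Shnirelman's inequality with the optimal exponent, for generalized flows. For $d\ge2$, it characterizes the boundary data which admit an extension of finite energy with the given marginals.

\subsection{Limits of the theorem}

Our constants depend on the dimension, and our proof uses the H\"older bound in Assumption A. We do not claim that either feature is necessary. The lower bound on the density, however, cannot be dropped, even for a single smooth marginal.

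\begin{example}
Let $M$ be the unit disc in $\mathbb C$. Let $\mu$ have a smooth radial density which vanishes for $|x|\le\frac12$. Then no map $R(\cdot,\mu)$ has properties 1--3 with $p=2$.
\end{example}

\begin{proof}
Let $\law\xi=\mu$, and put $X_t=R(t\xi,\mu)$ for complex $|t|\le1$. As in Theorem \ref{dirichlet}, $X$ is almost surely in $W^{1,2}$, with trace $t\mapsto t\xi$. Moreover $|X|\ge\frac12$ almost everywhere. So $X/|X|$ is a $W^{1,2}$ map into the circle whose trace is a rotation. Its Jacobian vanishes almost everywhere, yet has integral $\pi$, which is impossible.
\end{proof}

The endpoint exponents fail as well, already for constant $Z$. The argument below reduces this to a form of the classical fact that gradient fields are not complemented in $L^1$ or $C_0$.

\begin{proposition}
Let $n\ge2$, $p\in\{1,\infty\}$ and $\Lambda>\max(|M|,1/|M|)$. There is no family $(X_\mu)_{\mu\in\mathcal P}$ with $\law X_\mu=\mu$ and $\|X_\mu-X_{\mu'}\|_p\le CW_p(\mu,\mu')$.
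\end{proposition}

\begin{proof}
Suppose there is one. Let $O$ be the interior of $M$, and let $\mathcal V\subseteq C_c^\infty(O;\R^n)$ be a finite dimensional space. For $h$ in a small ball of $\dv\mathcal V$, the density $|M|^{-1}+h$ satisfies Assumption A; call the corresponding vector $X_h$. Moser's flow gives $\|X_{h+\dv F}-X_h\|_p\le C\|F\|_{L^p}$ on this ball.

Let $X^\epsilon_h$ be a mollification of $X_h$ in the variable $h$, and let $\chi$ be a smooth probability density compactly supported in the ball. For $F\in\mathcal V$ and $\phi\in C_c^\infty(O;\R^n)$, put
\begin{equation*}
S_\epsilon(F,\phi)=-\int\chi(h)\,E\big[\phi(X_h^\epsilon)\cdot\partial_{\dv F}X_h^\epsilon\big]\,dh .
\end{equation*}
Then $\limsup_{\epsilon\to0}|S_\epsilon(F,\phi)|\le C\|F\|_{L^p}\|\phi\|_{L^{p'}}$, with $C$ independent of $\mathcal V$. Integration by parts in $h$ shows that $S_\epsilon(F,\nabla\psi)\to\int F\cdot\nabla\psi\,dx$. Take limits along ultrafilters, first in $\epsilon$ and then in $\mathcal V$. We obtain a bilinear form $S$ on test fields, with the same bound, such that
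\begin{equation*}
S(F,\nabla\psi)=\int F\cdot\nabla\psi\,dx,\qquad S(F,\cdot)=0\ \text{ if }\dv F=0 .
\end{equation*}
A bounded bilinear form on $L^1\times C_0$ is a functional on $L^1(O;C_0(O))$. Hence $S$ is given by a finite matrix valued measure on $O\times O$. We extend it complex bilinearly.

Fix a real $\psi\in C_c^\infty(O)$ with $\int\psi^2=1$. Put $f_{jk}=\psi\,e^{i(jx_1+kx_2)}$ and $c_{jk}=S(f_{jk}e_1,f_{-j,-k}e_1)$. For fixed $j$, the field $f_{jk}e_1$ is uniformly within $O(1/k)$ of the divergence free field $(ik)^{-1}(\partial_2f_{jk}\,e_1-\partial_1f_{jk}\,e_2)$. So $\lim_kc_{jk}=0$. For fixed $k$, the field $f_{-j,-k}e_1$ is uniformly within $O(1/j)$ of $(-ij)^{-1}\nabla f_{-j,-k}$. So $\lim_jc_{jk}=1$.

On the other hand, $c_{jk}=\int e^{ij(x_1-y_1)}e^{ik(x_2-y_2)}d\varsigma(x,y)$ for a finite measure $\varsigma$. Along subsequences for which both exponentials converge weakly in $L^2(|\varsigma|)$, the two iterated limits of $c_{jk}$ agree. This is a contradiction.
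\end{proof}

\end{document}
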